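# Focal matrices, multisecant lines and the lifting problem for smooth varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^{r+2}$ be a variety of degree $d$ and dimension $r\ge5$, smooth or with isolated singularities. We prove that, if $d>s^2-(r-1)s+\binom r2+1$, every hypersurface of degree $s$ through a general hyperplane section of $X$ lifts to a hypersurface through $X$. In particular Mezzetti's conjecture on the lifting problem holds for all these varieties. The proof applies the focal method to the minimal section of an associated rank two bundle.

## Introduction

Let $X\subset\mathbb P^{r+2}$ be an integral complex variety of dimension $r$ and degree $d$, and let $Y$ be its intersection with a general hyperplane $H$. The lifting problem asks for conditions on $d$, $r$ and $s$ under which the restriction map
$$\rho_s\colon H^0(\mathcal I_X(s))\longrightarrow H^0(\mathcal I_{Y/H}(s))$$
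is onto. Put
$$\Phi(r,s)=s^2-(r-1)s+\binom r2+1 .$$
In [M], Mezzetti proposed the following extension of Laudal's generalized trisecant lemma.

**Conjecture.** *Let $\sigma$ be the least degree of a hypersurface of $H$ containing $Y$. If $d>\Phi(r,\sigma)$, then $X$ lies on a hypersurface of degree $\sigma$.*

The case $r=1$ is due to Laudal and Gruson–Peskine ([L], [GP]), and the case $r=2$ to Mezzetti and Raspanti ([MR], [M]). The case $r=3$, $\sigma>5$ is the main lifting theorem of [M]. Chiantini and Ciliberto [CC] studied lifting in higher codimension. Further results in codimension two are due to Tortora [T], Valenzano [V] and Roggero [Ro]; the introduction of [Bo] gives references, including the case of $\mathbb P^6$. As far as we know, for $r\ge5$ the conjectured bound has been obtained only under additional hypotheses on the linear sections or on the cohomology of $X$, even when $X$ is smooth.

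The focal method attaches to a hypersurface that does not lift a vector field on $H$ vanishing along $Y$. If $Y$ is smooth and $r\ge5$, then $Y$ is the zero scheme of a section of a rank two bundle. We transfer the vector field to the zero scheme $Z$ of a *minimal* section of this bundle, where it has some degree $k$. The scheme $Z$ may be non-reduced. Nevertheless, a $(k+1)$-secant line of $Z$ through a general point must have the direction of the vector field, so there is at most one such line. Comparing this with Ran's multisecant formula [Ra] gives $k\ge r$.

This does not yet bound $d$. The equations of the vector field may have a common factor, and then Bézout's theorem does not control the degree of $Z$. We therefore consider the congruence of lines defined by the vector field, and use it to construct three effective cycles on the projectivized bundle. We test these cycles against the positivity of the normal bundle of $Y$, as Holme–Schneider [HS] and Ellia–Franco–Gruson [EFG] did for the fundamental class and for divisors. The result is the following (Theorem 4.3).

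**Theorem.** *Let $X\subset\mathbb P^{r+2}$ be an integral variety of dimension $r\ge5$ and degree $d$, with at most finitely many singular points. If $d>\Phi(r,s)$, then $\rho_s$ is surjective. In particular the Conjecture holds for $X$.*

For these varieties this is more than the Conjecture asks: $s$ need not be minimal, and all the hypersurfaces of degree $s$ lift. In this form the statement is false without a hypothesis on the singularities (Example 4.5). We do not address the Conjecture for varieties with a singular locus of positive dimension.

The bound $\Phi$ is attained by Chang's arithmetically Buchsbaum varieties ([Ch], [M]), but for $r\ge5$ these have non-isolated singularities, and we do not claim sharpness in our class. Indeed Hartshorne's conjecture [H] predicts that for $r\geq 6$ the variety $Y$ is a complete intersection, so that $\rho_s$ would always be onto. The Theorem is unconditional and puts no restriction on $s$. For $s$ large and $d$ close to $s^2$, the complete intersection criteria of [Ra], [HS] and [EFG] do not decide the question.

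In §1 we construct the focal matrix of a socle element of the Rao module. In §2 we bound its degree from below by counting multisecant lines. The effective cycles and the positivity lemma are in §3, and the lifting theorem is proved in §4.

## 1. Focal matrices

We work over $\mathbb C$. For a subscheme $Z\subset\mathbb P^n$ we write
$$M(Z)=\bigoplus_t H^1(\mathcal I_Z(t)).$$
Thus $M(Z)_t$ is the quotient of $H^0(\mathcal O_Z(t))$ by the restrictions of the forms of degree $t$. A *socle element* is a non-zero homogeneous element killed by all linear forms.

The first lemma goes back to Strano [St] and is a case of the Socle Lemma of Huneke and Ulrich [HU]. We include the short proof.

**1.1. Lemma.** *Let $X\subset\mathbb P^{r+2}$ be integral of dimension $r\ge1$. If $\rho_s$ is not surjective for general $H$, then $M(Y)$ has a socle element of degree at most $s-1$.*

*Proof.* Let $K=\mathbb C(a_0,\dots,a_{r+2})$, $L=\sum a_ix_i$ and $M=M(X)\otimes K$. The module $M$ has finite length. By hypothesis, $L\colon M_{s-1}\to M_s$ is not injective.

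Consider the pairs $(v,j)$ with
$$v\in M_t\setminus LM,\qquad j\ge0,\qquad L^{j+1}v=0,\qquad t+j\le s-1 .$$
Such pairs exist: write a non-zero element of the kernel as $L^jv$ with $j$ maximal. Choose a pair with $j$ minimal. Differentiating $L^{j+1}v=0$ with respect to $a_i$ gives $L^jv_i=0$, where
$$v_i=(j+1)x_iv+L\,\frac{\partial v}{\partial a_i}.$$
If $j=0$, then $v_i=0$. If $j>0$, then $v_i\in LM$, since otherwise $(v_i,j-1)$ would be one of our pairs. In both cases $x_iv\in LM$ for all $i$.

So $M/LM$ has a socle element of degree $t$. This is a condition on the ranks of finitely many matrices, so it persists for general complex values of the $a_i$. Finally, $M(X)/LM(X)$ is a submodule of $M(Y)$. ∎

**1.2. Definition.** Let $Z\subset\mathbb P^n$ be a local complete intersection of pure codimension two, not necessarily reduced. Let $u\in H^0(\mathcal O_Z(k-1))$ represent a socle element of $M(Z)$. Choose forms $F_0,\dots,F_n$ of degree $k$ with $x_ju=F_j|_Z$. Following the terminology of [M], we call
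$$\begin{pmatrix}F_0&F_1&\dots&F_n\\ x_0&x_1&\dots&x_n\end{pmatrix}$$
a *focal matrix of degree $k$* of $Z$. Its minors $x_iF_j-x_jF_i$ lie in the homogeneous ideal $I_Z$.

**1.3. Lemma.** *Let $n\ge4$. The minors of a focal matrix are not all zero. If $g$ is their greatest common divisor, then*
$$\alpha:=k+1-\deg g\ \ge\ 3 .$$

*Proof.* If all the minors vanish, then $F_j=x_jQ$ for a form $Q$. Then $u=Q|_Z$, which is excluded.

The minors divided by $g$ form a cocycle in the Koszul complex of $x_0,\dots,x_n$. Hence they equal $x_iG_j-x_jG_i$ for some forms $G_j$ of degree $\alpha-1\ge0$. It follows that $F_j=gG_j+x_jQ$ for some form $Q$. Replacing $u$ by $u-Q$, we may assume that
$$x_ju=gG_j|_Z\qquad(0\le j\le n).$$

Suppose $\alpha\le2$. We first reduce to the case where the $G_j$ span a vector space of dimension at most two. If $\alpha=1$ they are constants, and there is nothing to do.

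If $\alpha=2$, they are the components of an endomorphism $G$ of $\mathbb C^{n+1}$. We have $(x_iG_j-x_jG_i)u=0$, so the support of $u$ consists of eigenvectors of $G$. Since $Z$ has no embedded components, this support contains a component of $Z$. Hence some eigenvalue $\lambda$ has an eigenspace of dimension at least $n-1$. Replacing $u$ by $u-\lambda g$ and $G_j$ by $G_j-\lambda x_j$ gives the reduction.

Now $u$ is killed by $n-1$ independent linear forms, so its support lies on a line. The associated components of $Z$ have dimension $n-2\ge2$. Hence $u=0$, a contradiction. ∎

## 2. Multisecant lines of the minimal section

In this section $\mathcal E$ is a rank two bundle on $\mathbb P^n$, $n\ge4$, with a section whose zero scheme $Z$ is non-empty of codimension two. We regard Chern classes as integers and put
$$e(j)=c_2(\mathcal E(-j))=c_2-jc_1+j^2 .$$

Choose coordinates such that $p=(1:0:\dots:0)$ is not on $Z$, and write $t=x_0$, $y=(x_1,\dots,x_n)$. The lines through $p$ are parametrized by $B=\mathbb P^{n-1}$, with coordinates $y$. Let
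$$Z_j\subset\{(t_1:\dots:t_j:y)\in\mathbb P^{n-1+j}\mid y\ne0\}$$
be the scheme defined by the condition
$$(t-t_1)\cdots(t-t_j)\ \text{ divides }\ f(t,y)\quad\text{for every form } f\in I_Z .$$
Precisely, its equations are the coefficients of the remainders in these divisions. Since $I_Z$ contains a form that is monic in $t$, the scheme $Z_j$ is finite over $B$. We measure degrees on $Z_j$ by $\mathcal O_B(1)$.

The next lemma is Ran's formula [Ra]. We prove it because we need it for non-reduced $Z$.

**2.1. Lemma.** *For $1\le j\le n-1$ there is a cycle class $z_j$ of dimension $n-1-j$ on $Z_j$ with*
$$\deg z_j=e(0)e(1)\cdots e(j-1).$$
*If $Z_{n-1}$ is finite, its length is $\deg z_{n-1}$.*

*Proof.* We have $Z_1=Z$, and we take $z_1=[Z]$. Suppose $z_j$ has been defined, with $j\le n-2$. Let $T=Z_j\times_B\mathrm{Bl}_p\mathbb P^n$, with projections $\pi\colon T\to Z_j$ and $\beta\colon T\to\mathbb P^n$.

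The map $\pi$ is a $\mathbb P^1$-bundle. For $1\le l\le j$, the equation $t=t_l$ defines a section $\Delta_l$ of $\pi$. It is a Cartier divisor disjoint from $\beta^{-1}(p)$, and $\mathcal O_T(\Delta_l)=\beta^*\mathcal O(1)$.

By the definition of $Z_j$, the pull-back of the given section of $\mathcal E$ is divisible by the equation of $\Delta_1+\dots+\Delta_j$. The quotient is a section of $\beta^*\mathcal E(-j)$ with no zeros on $\beta^{-1}(p)$. Setting $t_{j+1}=t$ identifies its zero scheme with $Z_{j+1}$.

Let $z_{j+1}$ be the localized top Chern class of this section, applied to $\pi^*z_j$ ([F], §14.1). Put $h=c_1(\beta^*\mathcal O(1))$. Away from $\beta^{-1}(p)$, the bundle $\beta^*\mathcal O(1)$ is the pull-back of $\mathcal O_B(1)$. Since $h$ is the class of the section $\Delta_1$, we get
$$\deg z_{j+1}=e(j)\int h^{\,n-j}\cap\pi^*z_j=e(j)\deg z_j .$$

The construction shows that the local dimension of $Z_{j+1}$ at a point is at least that of $Z_j$ at its image, minus one. In particular $Z_j$ has dimension at least $n-1-j$ at each of its points. Let $Z_j^\circ$ be the open set where equality holds. Then $Z_{j+1}^\circ$ maps to $Z_j^\circ$.

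If $Z_j^\circ$ is Cohen–Macaulay, the section defining $Z_{j+1}$ is regular along $Z_{j+1}^\circ$. By induction, each $Z_j^\circ$ is Cohen–Macaulay and $z_j$ restricts to $[Z_j^\circ]$. For $j=n-1$ this gives the last assertion. ∎

**2.2. Lemma.** *Assume $H^0(\mathcal E(-1))=0$. Then $e(j)>0$ for all $j\ge0$. Moreover $e(0)\cdots e(k)\ne(k+1)!$ for all $k\ge2$.*

*Proof.* We have $c_2=\deg Z\ge1$. If $c_1\le0$, then $e(j)\ge j^2+1\ge j+1$, and the last inequality is strict for $j=2$. This proves both assertions in that case.

If $c_1\ge1$, the hypothesis implies that $\mathcal E$ is stable. A stable rank two bundle on $\mathbb P^n$ satisfies $\delta:=4c_2-c_1^2>0$ ([B]). Since
$$4e(j)=(2j-c_1)^2+\delta,$$
all the $e(j)$ are positive. As $\delta\equiv0,3\pmod4$, there are three cases.

If $\delta=3$, every $e(j)$ has the form $l^2+l+1$, so the product is odd.

If $\delta=4$, every $e(j)$ has the form $l^2+1$, so the product is not divisible by $3$.

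If $\delta\ge7$, arrange the numbers $|2j-c_1|$, $0\le j\le k$, in increasing order. The $l$-th is at least $l-1$. The corresponding $e(j)$ is an integer at least $((l-1)^2+7)/4>l-1$, so it is at least $l$. For $l=1$ it is at least $2$. The product is therefore larger than $(k+1)!$. ∎

**2.3. Theorem.** *Assume $H^0(\mathcal E(-1))=0$. Then every focal matrix of $Z$ has degree $k\ge n-1$.*

*Proof.* Suppose $k\le n-2$. By 1.3 we can choose $p$ such that some minor does not vanish at $p$. Then $p\notin Z$, and
$$q=(F_1(p):\dots:F_n(p))$$
is a well-defined point of $B$.

For $1\le i,l\le n$, the minor $x_iF_l-x_lF_i$ has degree at most $k$ in $t$. So it is its own remainder on division by a monic polynomial of degree $k+1$. Its coefficient of $t^k$ is
$$x_iF_l(p)-x_lF_i(p),$$
and this linear form is therefore one of the equations of $Z_{k+1}$. Hence $Z_{k+1}$ lies, as a scheme, over the reduced point $q$. In particular it is finite.

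By 2.1 and 2.2, $Z_{k+1}$ carries a cycle class of dimension $n-2-k$ and positive degree. So $Z_{k+1}$ is non-empty, $k=n-2\ge2$, and its length is $e(0)\cdots e(k)$.

Let $\chi(t)$ be the monic generator of the ideal of $\mathbb C[t]$ generated by the $f(t,q)$, $f\in I_Z$. A minor not vanishing at $p$ shows that $\deg\chi\le k+1$. Equality holds because $Z_{k+1}\ne\emptyset$. Thus $Z_{k+1}$ is the subscheme of $\mathbb A^{k+1}$ defined by
$$(t-t_1)\cdots(t-t_{k+1})=\chi(t).$$
This is a fibre of the finite flat map given by the elementary symmetric functions, so it has length $(k+1)!$. This contradicts 2.2. ∎

## 3. Focal cycles on the projective bundle

**3.1. Notation.** Let $n=r+1\ge6$, and let $Y\subset\mathbb P^n$ be a smooth connected variety of codimension two and degree $d$. Let $s$ be an integer satisfying

$(*)$ *$H^0(\mathcal I_Y(s))\ne0$, and $M(Y)$ has a socle element of degree at most $s-1$.*

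By the Barth–Larsen theorem [La], $\operatorname{Pic}Y$ is generated by $\mathcal O_Y(1)$. So the normal bundle $\mathcal N_Y$ has determinant $\mathcal O_Y(c)$ for some integer $c$. Serre's construction ([OSS], Ch. I, §5) gives a rank two bundle $\mathcal F$ on $\mathbb P^n$ with
$$0\to\mathcal O(s-c)\to\mathcal F\to\mathcal I_Y(s)\to0,\qquad \mathcal N_Y=\mathcal F(c-s)|_Y .$$
Its Chern classes are
$$a=c_1(\mathcal F)=2s-c,\qquad b=c_2(\mathcal F)=d-cs+s^2 .$$
Consequently
$$d=s^2-as+b,\qquad 4b-a^2=4d-c^2. \tag{1}$$

Let $P=\mathbb P(\mathcal F)$ be the bundle of one-dimensional quotients. Denote by $\xi$ its tautological class and by $h$ the pull-back of the hyperplane class. Its Chow ring is defined by the relations $\xi^2-a\xi h+bh^2=0$ and $h^{n+1}=0$, and $\int\xi h^n=1$. We count the zero class as effective.

**3.2. Proposition.** *We have $a\ge r$. Moreover there is a class $A$ of codimension two on $P$, with $\alpha:=\int Ah^{n-1}\ge3$, such that the classes*
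$$A,\qquad \xi(\xi+h)-A,\qquad (A+h^2)\,\xi$$
*are effective.*

*Proof.* By $(*)$, $H^0(\mathcal F)\ne0$. Let $\epsilon\ge0$ be maximal with $H^0(\mathcal F(-\epsilon))\ne0$, and let $Z$ be the zero scheme of a non-zero section of $\mathcal E=\mathcal F(-\epsilon)$. It contains no divisor, and there is an exact sequence
$$0\to\mathcal O(\epsilon)\to\mathcal F\to\mathcal I_Z(a-\epsilon)\to0 .$$
Hence
$$M(Y)(s)\simeq H^1_*(\mathcal F)\simeq M(Z)(a-\epsilon)$$
as graded modules. By $(*)$, $Z$ is non-empty and has a focal matrix of degree $k\le a-\epsilon$. Theorem 2.3 gives $a\ge k\ge n-1=r$.

The section of $\mathcal E$ defines a divisor $D\subset P$ of class $\xi-\epsilon h$. Since $Z$ is a local complete intersection, $D=\mathbb P(\mathcal I_Z)$ is the blow-up of $\mathbb P^n$ along $Z$. Thus $D$ is integral, and the invertible ideal $\mathcal I_Z\mathcal O_D$ has class $\xi-(a-\epsilon)h$.

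Consider the rational map from $\mathbb P^n$ to the Grassmannian of lines which sends $p$ to the line joining $p$ and $(F_0(p):\dots:F_n(p))$. Its Plücker coordinates are the minors of the focal matrix. Let $\tilde D\to D$ be a resolution on which this map is a morphism, and let $R$ be the pull-back of the Plücker class. The class $R$ is base point free, and by 1.3
$$\int_{\tilde D}Rh^{n-1}=k+1-\deg g\ge3 .$$

The minors generate on $\tilde D$ an invertible ideal of class $R-(k+1)h$, contained in $\mathcal I_Z\mathcal O_{\tilde D}$. Since $k\le a-\epsilon$, it follows that
$$\xi+h-R\quad\text{is effective on }\tilde D. \tag{2}$$

Let $\mathcal Q$ be the pull-back of the dual of the universal rank two subbundle. The line attached to a point passes through that point, so $\mathcal Q$ has $\mathcal O(h)$ as a quotient. Hence $c_1(\mathcal Q)=R$ and $c_2(\mathcal Q)=h(R-h)$. The class
$$c_1(\mathcal Q)^2-c_2(\mathcal Q)=R^2-Rh+h^2$$
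is the pull-back of a Schubert class, so it is effective by Kleiman's transversality theorem. Together with (2), this shows that
$$R\xi+h^2=(R^2-Rh+h^2)+R(\xi+h-R)\quad\text{is effective on }\tilde D. \tag{3}$$

Let $A$ be the push-forward of $R$ to $P$. Pushing forward (2) and (3) gives the effective classes
$$(\xi-\epsilon h)(\xi+h)-A\qquad\text{and}\qquad A\xi+h^2(\xi-\epsilon h).$$
It remains to add to them the effective classes $\epsilon h(\xi+h)$ and $\epsilon h^3$ respectively. ∎

The bundle $\mathcal N_Y(-1)$ is a quotient of $T_{\mathbb P^n}(-1)|_Y$, so it is globally generated. In particular
$$\mu:=\frac c2-1\ge0 .$$

Suppose for the rest of this section that $4d>c^2$, and put
$$\nu=\sqrt{d-c^2/4},\qquad \theta=\arg(\mu+\mathrm i\nu)\in(0,\pi/2].$$
By (1), $a/2+\mathrm i\nu$ is a root of $z^2-az+b$. So for a class $W$ of codimension at most $n$ on $P$, the substitution
$$h\mapsto1,\qquad \xi\mapsto \frac a2+\mathrm i\nu$$
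gives a well-defined complex number $w(W)$. This assignment is additive and multiplicative. If $W$ has codimension $l$, then
$$\operatorname{Im}w(W)=\nu\int Wh^{n+1-l}.$$

For divisors, the next statement is essentially the positivity lemma of [EFG].

**3.3. Lemma.** *Let $W$ be an effective class of codimension $l\le r$ on $P$. Then*
$$\operatorname{Im}\bigl(w(W)e^{\mathrm ij\theta}\bigr)\ge0\qquad\text{for }0\le j\le r-l .$$
*If $w(W)$ is non-zero, with argument $\omega\in[0,2\pi)$, then $\omega+(r-l)\theta\le\pi$.*

*Proof.* The inverse image $P_Y$ of $Y$ in $P$ is smooth of class $dh^2$, and its normal bundle is globally generated. Therefore $W\cdot P_Y$ is represented by an effective cycle on $P_Y$ ([F], §§12.1–12.2). This cycle has dimension $r-l$.

The class $\zeta=\xi+(c-s-1)h$ restricts on $P_Y$ to the tautological class of $\mathcal N_Y(-1)$, so it is nef there. Hence
$$\int W\cdot dh^2\cdot\zeta^jh^{r-l-j}\ge0 .$$
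Since $w(\zeta)=\mu+\mathrm i\nu$, this is the first assertion.

For the second, all the angles $\omega+j\theta$, $0\le j\le r-l$, have non-negative sine. The first one therefore lies in $[0,\pi]$. Consecutive ones differ by $\theta\le\pi/2$, so all of them lie in $[0,\pi]$. ∎

## 4. The lifting theorem

We need one elementary inequality.

**4.1. Lemma.** *Let $m\ge2$ be an integer and $0<\theta<\pi/m$. Then*
$$m\cot m\theta\le\cot\theta-\frac{m^2-1}3\tan\theta .$$

*Proof.* Put $\beta_j=j\pi/m$. In the identity $m\cot m\theta=\sum_{j=0}^{m-1}\cot(\theta+\beta_j)$, pair the terms $j$ and $m-j$. This gives
$$m\cot m\theta=\cot\theta-\sum_{j=1}^{m-1}\frac{\sin\theta\cos\theta}{\sin^2\beta_j-\sin^2\theta}.$$
Now use $0<\sin^2\beta_j-\sin^2\theta\le\sin^2\beta_j\cos^2\theta$ and $\sum_{j=1}^{m-1}\sin^{-2}\beta_j=(m^2-1)/3$. ∎

**4.2. Theorem.** *Let $Y\subset\mathbb P^{r+1}$, $r\ge5$, be a smooth connected variety of codimension two and degree $d$. If $s$ satisfies $(*)$, then $d\le\Phi(r,s)$.*

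*Proof.* We keep the notation of §3 and put
$$m=r-2,\qquad \kappa=a-r+1,\qquad \Lambda=b-\frac{a(a+1)}2=d-\frac{c^2}4-\frac{a(a+2)}4 .$$
Then $m\ge3$, and $\kappa\ge1$ by 3.2. Also $a=m+1+\kappa$ and $s=\mu+1+a/2$. From (1) we get
$$\Phi(r,s)-d=\kappa s+\binom r2+1-b=\kappa\Bigl(\mu-\frac m2\Bigr)+1-\Lambda .$$
Assume that $d\ge\Phi(r,s)+1$. This means
$$\Lambda\ge\kappa\Bigl(\mu-\frac m2\Bigr)+2. \tag{4}$$

*Step 1: first consequences of* (4). Since $a>m+\kappa$, we have $a(a+2)/4-\kappa m/2>m^2/4$. So (4) gives
$$d-\frac{c^2}4>\kappa\mu+\frac{m^2}4 .$$
In particular $4d>c^2$, so Lemma 3.3 is available, and $\nu>m/2$.

Applied to the fundamental class, the lemma gives $r\theta\le\pi$. Hence $m\theta<\pi$ and $\mu>\nu>m/2$. By (4), $\Lambda>0$. Moreover
$$\tau:=\nu\tan\theta=\frac{\nu^2}{\mu}>\kappa. \tag{5}$$

*Step 2: the two cycles of codimension two.* Write $w(A)=\alpha(-\lambda+\mathrm i\nu)$ with $\lambda$ real, and note that
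$$w\bigl(\xi(\xi+h)\bigr)=-\Lambda+\mathrm i(a+1)\nu .$$
Put $\Theta=\nu\cot m\theta$. Apply Lemma 3.3 with $j=m$ to the effective classes $A$ and $\xi(\xi+h)-A$. Since $\sin m\theta>0$, we obtain
$$\lambda\le\Theta,\qquad \Lambda-\alpha\lambda\le(a+1-\alpha)\Theta .$$
As $\alpha\ge3$, these imply
$$\Lambda\le(a-2)\Theta+3\lambda. \tag{6}$$
They also imply $\Lambda\le(a+1)\Theta$, so $\Theta>0$.

Now $a-2=m-1+\kappa\le\kappa m$. By 4.1 and (5),
$$(a-2)\Theta\le\kappa m\Theta\le\kappa\Bigl(\mu-\frac{m^2-1}3\,\tau\Bigr)<\kappa\Bigl(\mu-\frac m2\Bigr)-\frac76. \tag{7}$$
In the last step we used $\tau>1$, $\kappa\ge1$, and $(m^2-1)/3-m/2\ge7/6$ for $m\ge3$.

*Step 3: the cycle of codimension three.* Put $\lambda'=\lambda-1/\alpha$, so that $w(A+h^2)=\alpha(-\lambda'+\mathrm i\nu)$. We claim that $\lambda'\le1/2$.

We may assume $\lambda'>0$. Define $\psi,\varphi\in(0,\pi/2)$ by
$$\lambda'=\nu\cot\psi,\qquad \frac a2=\nu\cot\varphi .$$
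The class $(A+h^2)\xi$ is effective, and its image under $w$ has argument $\pi-\psi+\varphi$. By Lemma 3.3,
$$\varphi+(m-1)\theta\le\psi<\frac\pi2 .$$
For $\beta>0$ with $\beta+\theta\le\pi/2$ we have
$$\cot(\beta+\theta)=\frac{\cot\beta-\tan\theta}{1+\cot\beta\tan\theta}\le\cot\beta-\tan\theta .$$
Using this $m-1$ times, and then (5), we find
$$\lambda'\le\frac a2-(m-1)\tau\le\frac{m+1+\kappa}2-(m-1)\kappa\le\frac{4-m}2\le\frac12 .$$
This proves the claim. Since $\alpha\ge3$, it gives
$$3\lambda\le\frac32+\frac3\alpha\le\frac52. \tag{8}$$

Finally, (6), (7) and (8) yield
$$\Lambda<\kappa\Bigl(\mu-\frac m2\Bigr)+\frac43,$$
which contradicts (4). ∎

**4.3. Theorem.** *Let $X\subset\mathbb P^{r+2}$ be an integral variety of dimension $r\ge5$ and degree $d$, with at most finitely many singular points. Let $Y=X\cap H$ be a general hyperplane section. If*
$$d>s^2-(r-1)s+\binom r2+1,$$
*then every hypersurface of degree $s$ in $H$ containing $Y$ is cut out by a hypersurface of degree $s$ containing $X$.*

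*Proof.* By Bertini's theorem, $Y$ is smooth and connected. Suppose that $\rho_s$ is not surjective. Then $H^0(\mathcal I_{Y/H}(s))\ne0$, and by 1.1 the module $M(Y)$ has a socle element of degree at most $s-1$. So $(*)$ holds, and 4.2 gives $d\le\Phi(r,s)$, a contradiction. ∎

Taking $s=\sigma$, we obtain:

**4.4. Corollary.** *Mezzetti's conjecture holds for every integral variety of codimension two and dimension at least five which is smooth or has isolated singularities.*

**4.5. Example.** The hypothesis on the singularities cannot be removed from Theorem 4.3. We show this with one of McCullough's ideals of large projective dimension [Mc].

On $\mathbb P^{30}$ take coordinates $x_1,x_2,x_3$ and $z_\gamma$, where $x^\gamma$ runs over the $28$ monomials of degree $6$ in $x_1,x_2,x_3$. Let
$$J=\Bigl(x_1^7,\ x_2^7,\ x_3^7,\ \sum_\gamma z_\gamma x^\gamma\Bigr).$$
The monomial $(x_1x_2x_3)^6$ is not in $J$, but its product with any variable is. Let $\mathcal G$ be the kernel of the map $\mathcal O(12)^4\to\mathcal O(19)$ given by the four generators. Then $H^1_*(\mathcal G)=(J^{\rm sat}/J)(19)$ has a socle element of degree $-1$.

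The sheaf $\mathcal G$ is reflexive of rank three, with $c_1=29$. Outside the linear space $x_1=x_2=x_3=0$, the sheaf $\mathcal G(-5)$ is locally free and generated by the Koszul relations. Let $\mathcal G'$ be the cokernel of a general map $\mathcal O(5)\to\mathcal G$. It is locally free outside a set of codimension three and has depth at least two along that set. So $\mathcal G'$ is reflexive of rank two, with $c_1=24$.

For $s\gg0$, a general section of $\mathcal G'(s-24)$ gives an exact sequence
$$0\to\mathcal O(24-s)\to\mathcal G'\to\mathcal I_X(s)\to0 .$$
The scheme $X$ has no associated points of codimension greater than two. By Bertini's theorem it is smooth and irreducible where $\mathcal G'$ is locally free. Hence $X$ is integral, of dimension $28$.

The module $M(X)$ has a socle element of degree $s-1$, so $\rho_s$ is not surjective. On the other hand, for $s\gg0$,
$$\deg X=s^2-24s+c_2(\mathcal G')>s^2-27s+379=\Phi(28,s).$$
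Here $X$ already lies on hypersurfaces of degree $s-5$, so $s$ is not the minimal degree $\sigma$ of the Conjecture.
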